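\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathfrak F}
\newcommand{\Sob}{\mathfrak H}
\newcommand{\DD}{\mathfrak D}
\newcommand{\VV}{\mathfrak V}
\newcommand{\MM}{\mathbb M}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\wH}{\widehat H}
\newcommand{\wG}{\widehat G}
\newcommand{\wS}{\widehat\Sigma}

\title{A short proof of the self-adjointness of $H+A^{*}+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be self-adjoint and let $A$ be $H$-bounded. Posilicano constructed self-adjoint realizations $\wH_T=\wH_0+T$ of the formal sum $H+A^*+A$, described their domains and resolvents, and approximated them by cutoff Hamiltonians. We give a short, self-contained proof of these results, based on two algebraic identities. The first writes $\wH_0$ as $U^*HU$ plus a bounded operator, with $U$ boundedly invertible whenever $A$ has relative bound less than one; this gives self-adjointness and norm resolvent convergence. The second identifies $\wH_T-z$ with a Schur complement of the block matrix in the Kre\u\i n-type resolvent formula; this gives the formula. The operator $H$ need not be semibounded, and the constant one is optimal.
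\end{abstract}

\maketitle

\section{Introduction}

The Nelson Hamiltonian was first obtained as a limit of operators with an ultraviolet cutoff \cite{N}. Lampart and Schmidt \cite{LS} later described its domain and action directly. In \cite{P20}, Posilicano gave an abstract version of their construction, for a self-adjoint operator $H$ and an $H$-bounded ``annihilation operator'' $A$. He obtained self-adjoint operators $\wH_T=\overline H+A^*+A_T$, a Kre\u\i n-type formula for their resolvents, and an approximation theorem. His proof applies the theory of singular perturbations twice.

A shorter proof, for $H$ bounded from below, is given in \cite{P23}, and it is the one recalled in the recent paper \cite{CMNP}. It shows that the right-hand side of the resolvent formula is an injective pseudo-resolvent, as in \cite{P01}, and then computes the domain and action of the operator so defined. A change of the reference point follows, and a theorem from \cite{CFP} extends the formula to the whole common resolvent set. Convergence is deduced from a second block resolvent formula for the cutoff operators.

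Our aim is to prove the theorems of \cite{P20} without any of these steps. We start from the operator itself. Let $G_z=(A(-H+\bar z)^{-1})^*$ and let $\lambda\in\varrho(H)$ be the real reference point. For \emph{every} $w\in\varrho(H)$, real or not,
\[
-\wH_0+\lambda=(1-G_w)^*(-H+\lambda)(1-G_w)+C\,,
\]
with $C$ bounded and symmetric. If $A$ has relative bound less than one, then $\|G_w\|<1$ for $w$ far up the imaginary axis, and self-adjointness is immediate. Since $G_w$ and $C$ are norm continuous in $A$, the same identity gives the approximation theorem. The resolvent formula follows, at each $z$ separately, by eliminating one unknown from a system of two linear equations.

Several ingredients are known. The case $w=\lambda$, where $C=0$, is the factorization on which \cite{LS} is based. It is recovered in \cite[Remark 3.12]{P20} through a limit, and Binz and Lampart \cite{BL} develop this approach, with resolvent formulae, for abstract interior-boundary conditions. Schmidt \cite{Sch} uses the factorization to remove the cutoff in concrete models. The closest precedent for the identity above is the change of \emph{real} reference point in the proof of \cite[Theorem 3.1]{P23}. Schur complements are used in \cite{P20} and \cite{P23} to invert the block matrix at the reference point, and a direct factorization gives the resolvent of the Lee model in \cite{CMNP}. What we add is the use of the identity at non-real $w$, and the observation that it and one elimination replace the extension theory altogether.

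Section 2 contains the identities. In Section 3, Theorem \ref{main} gives Theorems 3.9 and 3.13 and Corollary 3.7 of \cite{P20}, as well as \cite[Theorem 3.1]{P23}. Corollary \ref{cutoff} gives \cite[Theorem 3.10]{P20}. In these results our hypotheses are weaker. Theorem 3.4 of \cite{P20} assumes no smallness of $A$, and its statement involves an intermediate Hamiltonian; we prove it directly in Subsection \ref{nosmall}, which the other results do not use.

\subsection{Notations.}
\begin{itemize}
\item We write $\dom$, $\ker$, $\ran$ and $\varrho$ for domain, kernel, range and resolvent set, and $\B(X,Y)$ for the bounded operators from $X$ to $Y$, with norm $\|\cdot\|_{X,Y}$ and $\B(X):=\B(X,X)$.
\item Scalar products are antilinear in the first variable. Symmetric operators are not assumed to be densely defined.
\item $B$ is \emph{$L$-small} if $\dom(B)\supseteq\dom(L)$ and $\|B\psi\|\le a\|L\psi\|+b\|\psi\|$ on $\dom(L)$, for some $0\le a<1$ and $b\ge0$. The infimum of such $a$ is the \emph{$L$-bound} of $B$.
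\end{itemize}
Besides the spectral and closed graph theorems, we use two standard facts. The first is the Rellich--Kato theorem \cite[Chap.~V, Theorems 4.3 and 4.11]{K}: if $L$ is self-adjoint and $B$ is symmetric and $L$-small, then $L+B$ is self-adjoint on $\dom(L)$, and it is semibounded if $L$ is. The second is the \emph{range criterion}: if $S$ is symmetric and both $-S+z$ and $-S+\bar z$ are onto for some $z\in\CO$, then $S$ is densely defined and self-adjoint, and $z\in\varrho(S)$.

\section{Factorizations and a Kre\u\i n-type resolvent formula.}

\subsection{The operator $\wH_T$.}
The setting is that of \cite{P20}. Let $H$ be self-adjoint in a Hilbert space $\F$, with $\varrho(H)\cap\RE\ne\emptyset$, and fix $\lambda\in\varrho(H)\cap\RE$. Let $\Sob_s$ be the scale of Hilbert spaces with norms $\|(H^2+1)^{s/2}\psi\|$. Thus $\Sob_1=\dom(H)$, the space $\Sob_{-s}$ is dual to $\Sob_s$, and $H$ extends to $\overline H\in\B(\F,\Sob_{-1})$. Let $A\in\B(\Sob_1,\F)$, with adjoint $A^*\in\B(\F,\Sob_{-1})$. For $z\in\varrho(H)$ put
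\[
R_z:=(-H+z)^{-1},\qquad G_z:=(AR_{\bar z})^*=R_zA^*\in\B(\F)\,,
\]
where $R_z$ acts on the whole scale, and put $R:=R_\lambda$, $G:=G_\lambda$. The definitions and the resolvent identity give
\begin{equation}\label{basic}
(-\overline H+z)G_z=A^*,\qquad A=G_{\bar z}^*(-H+z)\,,\qquad G_z-G=(\lambda-z)RG_z\,.
\end{equation}
In particular $\ran(G_z-G)\subseteq\Sob_1$, so that
\[
\DD:=\{\psi\in\F:(1-G)\psi\in\Sob_1\}=\{\psi\in\F:(1-G_z)\psi\in\Sob_1\}\,.
\]
Given a symmetric operator $T$ in $\F$, define on $\DD_T:=\DD\cap\dom(T)$
\begin{equation}\label{def}
\wH_T:=\overline H+A^*+A_T\,,\qquad A_T\psi:=A(1-G)\psi+T\psi\,.
\end{equation}
Then $\dom(\wH_0)=\DD$ and $\wH_T=\wH_0+T$. On $\dom(T)$ we also define
\[
N_z:=T+A(G_z-G)=T+(\lambda-z)G^*G_z\,.
\]
This is the operator denoted by $A_TG_z$ in \cite{P20}.

\begin{lemma}\label{fact}
For every $z\in\varrho(H)$ one has, on $\DD_T$,
\begin{equation}\label{schur}
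-\wH_T+z=(1-G_{\bar z}^*)(-H+z)(1-G_z)-N_z\,.
\end{equation}
In particular, $\wH_T$ is $\F$-valued and symmetric.
\end{lemma}

\begin{proof}
Let $\psi\in\DD_T$ and $\psi_z:=(1-G_z)\psi\in\Sob_1$. By \eqref{basic},
\begin{align*}
(-\overline H+z)\psi-A^*\psi&=(-H+z)\psi_z\,,\\
A_T\psi=A\psi_z+N_z\psi&=G_{\bar z}^*(-H+z)\psi_z+N_z\psi\,.
\end{align*}
Subtraction gives \eqref{schur}. Symmetry follows by taking $z=\lambda$, since $N_\lambda=T$.
\end{proof}

\begin{lemma}\label{congr}
Given $w\in\varrho(H)$, define the bounded operators
\[
U:=1-G_w\,,\qquad K:=(\lambda-w)G_w\,,\qquad C:=U^*K+K^*U+K^*RK\,.
\]
Then $C$ is symmetric, $\DD=\{\psi\in\F:U\psi\in\Sob_1\}$ and, on $\DD$,
\begin{equation}\label{UHU}
-\wH_0+\lambda=U^*(-H+\lambda)U+C\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, $1-G=U+RK$. Hence \eqref{schur}, with $z=\lambda$ and $T=0$, reads
\[
-\wH_0+\lambda=(U^*+K^*R)\big((-H+\lambda)U+K\big)\,.
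\]
Expanding the product gives \eqref{UHU}.
\end{proof}

\subsection{The resolvent formula.}
For $z\in\varrho(H)$ consider
\[
\MM_z:=\begin{bmatrix}N_z&G_{\bar z}^*-1\\ G_z-1&R_z\end{bmatrix}:\DD_T\oplus\F\to\F\oplus\Sob_1\,.
\]
By \eqref{schur}, its Schur complement with respect to the entry $R_z$ is $\wH_T-z$.

\begin{lemma}\label{krein}
Let $z\in\varrho(H)\cap\varrho(\wH_T)$. Then $\MM_z$ is bijective, its inverse belongs to $\B(\F\oplus\Sob_1,\F\oplus\F)$, and
\begin{equation}\label{KF}
(-\wH_T+z)^{-1}=R_z-\begin{bmatrix}G_z&R_z\end{bmatrix}\MM_z^{-1}\begin{bmatrix}G_{\bar z}^*\\ R_z\end{bmatrix}.
\end{equation}
If moreover $T$ is closed and
\begin{equation}\label{onto}
\Sob_1+(1-G)\dom(T)=\F\,,
\end{equation}
then the same matrix, taken on $\dom(T)\oplus\F$, has an inverse in $\B(\F\oplus\F)$.
\end{lemma}

\begin{proof}
Consider $\MM_z(\psi\oplus f)=u\oplus v$, with $v\in\Sob_1$. Solve the second row for $f$ and substitute in the first. By \eqref{schur}, the system is equivalent to
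\begin{align*}
f&=(-H+z)\big((1-G_z)\psi+v\big)\,,\\
(\wH_T-z)\psi&=u+(1-G_{\bar z}^*)(-H+z)v\,.
\end{align*}
It therefore has exactly one solution. The solution depends boundedly on $u\oplus v\in\F\oplus\Sob_1$, because $(-H+z)(1-G_z)(-\wH_T+z)^{-1}$ is closed and everywhere defined.

Take $u=G_{\bar z}^*h$ and $v=R_zh$, with $h\in\F$. The last equation becomes $(\wH_T-z)\psi=h$, while the second row says that $-\psi=R_zh-(G_z\psi+R_zf)$. This is \eqref{KF}.

On $\dom(T)\oplus\F$ the matrix is still injective, since vanishing of the second row forces $\psi\in\DD$. Its range contains $\F\oplus\{0\}$. Its second row has range $\Sob_1+(1-G_z)\dom(T)$, which is the left-hand side of \eqref{onto}. So under the additional hypotheses the matrix is closed and bijective, and its inverse is bounded.
\end{proof}

\section{Self-adjointness of $H+A^*+A$.}

We can now prove the main theorem.

\begin{theorem}\label{main}
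Let $A$ be $H$-small, and let $T$ be symmetric and $\wH_0$-small \textup{(}for instance $T=0$\textup{)}.
\begin{enumerate}
\item[(i)] $\wH_T=\overline H+A^*+A_T$ is self-adjoint on $\DD$, and it is semibounded if $H$ is.
\item[(ii)] Formula \eqref{KF} holds for every $z\in\varrho(H)\cap\varrho(\wH_T)$. The block matrix inverse belongs to $\B(\F\oplus\Sob_1,\F\oplus\F)$, and it exists in $\B(\F\oplus\F)$ if $T\in\B(\F)$.
\item[(iii)] If $\ker(A)$ and $\ran(A)$ are dense in $\F$, then $\DD\cap\dom(H)=\{0\}$.
\item[(iv)] Every $A\in\B(\Sob_s,\F)$, $0<s<1$, has $H$-bound zero, and for such an $A$ one has $\DD\subseteq\Sob_{1-s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\gamma>0$ large, $\|G_{i\gamma}\|=\|AR_{-i\gamma}\|\le a+b/\gamma<1$. Apply Lemma \ref{congr} with $w=i\gamma$. Then $U$ has a bounded inverse, so the symmetric operator $U^*(-H+\lambda)U$ maps $\DD$ onto $\F$ and is self-adjoint. It is semibounded if $H$ is, because $U$ is bounded. By \eqref{UHU} the same holds for $\wH_0$, and by the Rellich--Kato theorem it holds for $\wH_0+T$.

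(ii) This is Lemma \ref{krein}. If $T\in\B(\F)$, then \eqref{onto} holds because $\Sob_1+(1-G)\F=\Sob_1+U\F=\F$.

(iii) If $\psi\in\DD\cap\Sob_1$, then $G\psi\in\Sob_1$, so $A^*\psi=(-H+\lambda)G\psi$ belongs to $\F$. This vector is orthogonal to $\ker(A)$, hence zero. Thus $\psi\perp\ran(A)$ and $\psi=0$.

(iv) The first claim follows from $(t^2+1)^{s/2}\le\varepsilon|t|+b_\varepsilon$. Since $A^*\in\B(\F,\Sob_{-s})$, one has $G=RA^*\in\B(\F,\Sob_{1-s})$. Hence $\psi=(1-G)\psi+G\psi\in\Sob_{1-s}$ for $\psi\in\DD$.
\end{proof}

\begin{remark}\label{compare}
Theorem \ref{main} contains \cite[Theorem 3.13]{P20}, since $\F\hookrightarrow\Sob_{-1}$. It also contains \cite[Theorem 3.9]{P20}, whose two resolvent formulae are obtained as follows. The first is \eqref{KF} for $T=\mu\in\RE$ at the point $\mu+z$, where $z\in\varrho(\wH_0)$ and $\mu+z\in\varrho(H)$. The second is
\[
(-\wH_T+z)^{-1}=\widehat R_z+\widehat R_z(1-T\widehat R_z)^{-1}T\widehat R_z\,,\qquad \widehat R_z:=(-\wH_0+z)^{-1},
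\]
for $z\in\varrho(\wH_0)\cap\varrho(\wH_T)$, and it follows from $-\wH_T+z=(1-T\widehat R_z)(-\wH_0+z)$.

From now on $\DD$ carries the graph norm of $\wH_0$. In case (iv) the inclusion $\DD\subseteq\Sob_{1-s}$ is continuous by the closed graph theorem. So a symmetric $T\in\B(\Sob_t,\F)$, $0\le t<1-s$, has $\wH_0$-bound zero. This gives \cite[Corollary 3.7]{P20}.
\end{remark}

\begin{remark}
In \cite[Theorem 3.1]{P23} one has $A\in\B(\Sob_s,\F)$, $0<s<1$, and $T=-(1-G^*)S(1-G)$, where $S$ is symmetric with $H$-bound $a<1$. This case is covered too. Indeed $1-G=U+RK$, and both $SR$ and $RS\subseteq(SR)^*$ are bounded, so $T+U^*SU$ is bounded on $\DD$. By \eqref{UHU}, the $\wH_0$-bound of $T$ is then at most $a\|U\|\,\|U^{-1}\|$. This tends to $a$ as $\gamma\uparrow\infty$, because $\|G_{i\gamma}\|\to0$.
\end{remark}

\begin{remark}
Relative bound one is not enough. Let $H\ge1$ be unbounded, $\lambda=0$ and $A=H^{3/4}-H$. Then $\|A\psi\|\le\|H\psi\|$ and $1-G=H^{-1/4}$. By \eqref{schur}, $\wH_0$ is the restriction of $H^{1/2}$ to $\dom(H^{3/4})$, which is not self-adjoint.
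\end{remark}

\subsection{Approximation by cutoff Hamiltonians.}
We first show that the construction is continuous in $A$ and $T$. Given $A_n\in\B(\Sob_1,\F)$, let $\wH^{(n)}$ be the operator $\wH_0$ built with $A_n$ in place of $A$.

\begin{theorem}\label{conv}
Let $A$ and $T$ be as in Theorem \ref{main}, and let $\|A_n-A\|_{\Sob_1,\F}\to0$. Let $T_n\in\B(\F)$ be symmetric operators such that
\begin{equation}\label{hyp}
\|T_n-T\|_{\DD,\F}\to0\,,\qquad \|T_n\psi\|\le a\|\wH^{(n)}\psi\|+b\|\psi\|\,,\quad\psi\in\dom(\wH^{(n)})\,,
\end{equation}
with $0\le a<1$ and $b\ge0$ independent of $n$. Then $\wH^{(n)}+T_n\to\wH_T$ in norm resolvent sense.
\end{theorem}

\begin{proof}
Keep $w$ as in the proof of Theorem \ref{main}, and let $U_n$, $C_n$ be the operators of Lemma \ref{congr} for $A_n$. Then $U_n\to U$ and $C_n\to C$ in norm. For large $n$, therefore, $U_n$ is boundedly invertible and $\wH^{(n)}$ is self-adjoint. The operator $J_n:=U_n^{-1}U$ maps $\DD$ onto $\dom(\wH^{(n)})$, and $J_n\to1$ in $\B(\F)$. By \eqref{UHU}, one has $(-H+\lambda)U\in\B(\DD,\F)$ and
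\[
\Delta_n:=\wH_0-\wH^{(n)}J_n=(U_n^*-U^*)(-H+\lambda)U+C_nJ_n-C-\lambda(J_n-1)\,.
\]
Hence $\Delta_n\to0$ in $\B(\DD,\F)$. Put $r:=(-\wH_T+i)^{-1}\in\B(\F,\DD)$ and $r_n:=(-\wH^{(n)}-T_n+i)^{-1}$. Then
\begin{align*}
J_nr-r_n&=r_n\big((-\wH^{(n)}-T_n+i)J_n-(-\wH_T+i)\big)r\\
&=r_n(\Delta_n+T-T_n)r+r_n(i-T_n)(J_n-1)r\,.
\end{align*}
Here $\|r_n\|\le1$. By \eqref{hyp}, $(1-a)\|T_n\psi\|\le a\|(\wH^{(n)}+T_n)\psi\|+b\|\psi\|$, so that $\|r_nT_n\|=\|T_nr_n^*\|\le(a+b)/(1-a)$. Both terms thus tend to zero in norm, and $r_n\to r$.
\end{proof}

\begin{corollary}\label{cutoff}
Let $A\in\B(\Sob_1,\F)$. Let $A_n$ be closable operators in $\F$ such that $A_n|\Sob_{1/2}\in\B(\Sob_{1/2},\F)$, $A_n^*+A_n$ is $H$-small, and $\|A_n-A\|_{\Sob_1,\F}\to0$. Then $A$ has $H$-bound zero and
\[
\widetilde H_n:=H+A_n^*+A_n-A_nRA_n^*\to\wH_0
\]
in norm resolvent sense. Let further $T$ be symmetric and $\wH_0$-small, and let $E_n\in\B(\F)$ be symmetric. If $T_n:=A_nRA_n^*+E_n$ satisfies \eqref{hyp}, with $\widetilde H_n$ in place of $\wH^{(n)}$, then
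\[
H+A_n^*+A_n+E_n\to\wH_T
\]
in norm resolvent sense.
\end{corollary}

\begin{proof}
Each $A_n$ has $H$-bound zero, hence so does their limit $A$ in $\B(\Sob_1,\F)$. Since $R\in\B(\Sob_{-1/2},\Sob_{1/2})$, the operator $A_nRA_n^*$ is bounded and symmetric. So $\widetilde H_n$ is self-adjoint on $\Sob_1$ by the Rellich--Kato theorem. If $\psi\in\Sob_1$, then $A_n^*\psi\in\F$ and $(1-RA_n^*)\psi\in\Sob_1$, and \eqref{def} gives $\wH^{(n)}\psi=\widetilde H_n\psi$. As $\wH^{(n)}$ is symmetric, $\wH^{(n)}=\widetilde H_n$. Now apply Theorem \ref{conv}, first with $T_n=T=0$ and then with the given $T_n$ and $T$.
\end{proof}

\begin{remark}
Corollary \ref{cutoff} contains \cite[Theorem 3.10]{P20}. That theorem assumes $\varepsilon_n:=\|T_n-T\|_{\dom(T),\F}\to0$, where $\dom(T)$ has the graph norm, and this implies \eqref{hyp}. Indeed, $(1-\varepsilon_n)\|T\psi\|\le(\|T_n\|+\varepsilon_n)\|\psi\|$ shows that $T$ is then bounded on its dense domain. Hence $T_n\to T$ in operator norm, and \eqref{hyp} holds with $a=0$. Condition \eqref{hyp} also allows unbounded $T$.
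\end{remark}

\subsection{The case of a general $H$-bounded $A$.}\label{nosmall}
We now drop the smallness assumptions and prove \cite[Theorem 3.4]{P20}. The argument is the usual comparison of two boundary conditions by Green's identity, as in the theory of boundary triples (see \cite{BHdS}, \cite{BL}). Let $T$ be self-adjoint and assume, as in that theorem, that
\begin{gather}
\text{$N_w$ has an inverse in $\B(\F)$ for some $w\in\varrho(H)$}\,,\label{H1}\\
\ker(G)=\{0\}\,,\qquad\ran(G)\cap\Sob_1=\{0\}\,.\label{H2}
\end{gather}
By \eqref{H2}, every $\psi\in\VV:=\Sob_1+G\dom(T)$ is uniquely of the form $\psi_0+G\phi$, with $\psi_0\in\Sob_1$ and $\phi\in\dom(T)$. On $\VV$ define
\begin{gather*}
A_T\psi:=A\psi_0+T\phi\,,\qquad \wS\psi:=\psi-\phi\,,\\
L\psi:=\overline H\psi+A^*\phi+A_T\psi=\lambda\psi-(-H+\lambda)\psi_0+A_T\psi\,.
\end{gather*}
On $\ker(\wS)=\DD_T$ this $A_T$ agrees with \eqref{def}, and so $\wH_T=L|\ker(\wS)$. Moreover $A_TG_z=N_z$ on $\dom(T)$. The intermediate Hamiltonian of \cite{P20} is $H_T:=L|\ker(A_T)$.

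\begin{lemma}\label{green}
$H_T$ is self-adjoint, and $\wG_z:=(\wS(-H_T+\bar z)^{-1})^*\in\B(\F)$ for $z\in\varrho(H_T)$. For such $z$ and any $f,g\in\F$, the problem
\begin{equation}\label{bvp}
\psi\in\VV\,,\qquad(-L+z)\psi=f\,,\qquad A_T\psi=g
\end{equation}
has the unique solution $\psi=(-H_T+z)^{-1}f+\wG_zg$. Furthermore, $Q_z:=\wS\wG_z$ is bounded and $Q_z^*=Q_{\bar z}$.
\end{lemma}

\begin{proof}
For $\psi,\psi'\in\VV$, the identity $A=G^*(-H+\lambda)$ gives
\[
\langle L\psi,\psi'\rangle-\langle A_T\psi,\wS\psi'\rangle=\lambda\langle\psi,\psi'\rangle-\langle(-H+\lambda)\psi_0,\psi_0'\rangle+\langle T\phi,\phi'\rangle\,.
\]
The right-hand side is a Hermitian form. Therefore
\begin{equation}\label{G}
\langle L\psi,\psi'\rangle-\langle\psi,L\psi'\rangle=\langle A_T\psi,\wS\psi'\rangle-\langle\wS\psi,A_T\psi'\rangle\,,
\end{equation}
and $H_T$ is symmetric. For $z=w$ and $z=\bar w$, the operator $N_z$ is boundedly invertible, by \eqref{H1} and $N_{\bar w}=N_w^*$. The vector $\psi=R_zf-G_zN_z^{-1}G_{\bar z}^*f$ then solves \eqref{bvp} with $g=0$. So $H_T$ is self-adjoint by the range criterion. For this vector, $\wS\psi=\psi+N_z^{-1}G_{\bar z}^*f$. Hence $\wS$ is $H_T$-bounded, and $\wG_z$ is bounded for all $z\in\varrho(H_T)$.

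Since $A_TG_w=N_w$ is onto, there is $\chi\in\VV$ with $A_T\chi=g$. Then $\chi+(-H_T+z)^{-1}(f-(-L+z)\chi)$ solves \eqref{bvp}. For any solution $\psi$, \eqref{G} with $\psi'=(-H_T+\bar z)^{-1}h$ gives
\[
\langle\psi,h\rangle=\langle(-H_T+z)^{-1}f+\wG_zg,h\rangle\,,\qquad h\in\F\,,
\]
which is the stated formula. Finally, \eqref{G} with $\psi=\wG_zg$ and $\psi'=\wG_{\bar z}g'$ gives $\langle Q_zg,g'\rangle=\langle g,Q_{\bar z}g'\rangle$. So $Q_z$ is bounded by the closed graph theorem, with adjoint $Q_{\bar z}$.
\end{proof}

\begin{theorem}\label{general}
Let $A\in\B(\Sob_1,\F)$ and the self-adjoint $T$ satisfy \eqref{H1} and \eqref{H2}. Suppose that $Q_{z_\circ}$ has an inverse in $\B(\F)$ for some $z_\circ\in\varrho(H_T)$. Then $\wH_T$ is self-adjoint on $\DD_T$, and $\DD_T\cap\dom(H)=\{0\}$. For every $z\in\varrho(H_T)\cap\varrho(\wH_T)$ one has $Q_z^{-1}\in\B(\F)$ and
\begin{equation}\label{two}
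(-\wH_T+z)^{-1}=(-H_T+z)^{-1}-\wG_zQ_z^{-1}\wG_{\bar z}^*\,.
\end{equation}
For every $z\in\varrho(H)\cap\varrho(\wH_T)$, formula \eqref{KF} holds, with the block matrix inverse in $\B(\F\oplus\F)$.
\end{theorem}

\begin{proof}
The solution of \eqref{bvp} belongs to $\ker(\wS)$ if and only if $\wG_{\bar z}^*f+Q_zg=0$. So, whenever $Q_z$ is bijective, $-\wH_T+z$ is bijective and \eqref{two} holds. This applies to $z_\circ$ and $\bar z_\circ$, and $\wH_T$ is self-adjoint by the range criterion. If $\psi\in\DD_T\cap\Sob_1$, then $G\psi\in\Sob_1$, and $\psi=0$ by \eqref{H2}.

The map $\wS$ is onto because $Q_{z_\circ}$ is. This is condition \eqref{onto}, so Lemma \ref{krein} gives the last assertion.

It remains to invert $Q_z$ for $z\in\varrho(H_T)\cap\varrho(\wH_T)$. By Lemma \ref{green}, $\wG_z$ is a bijection from $\F$ onto $\ker(-L+z)$. On this kernel $\wS$ is injective, since $z$ is not an eigenvalue of $\wH_T$. It is also onto, since subtracting $(-\wH_T+z)^{-1}(-L+z)\chi$ from $\chi\in\VV$ gives an element of the kernel and does not change $\wS\chi$. Thus the bounded operator $Q_z$ is bijective.
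\end{proof}

\begin{remark}
Suppose that $A$ is $H$-small and $\dom(T)\supseteq\DD$. Then the left-hand side of \eqref{onto} equals $U\dom(T)$, so the hypotheses of Theorem \ref{general} force $T$ to be bounded. In particular, the invertibility of $Q_{\pm i\gamma}$ stated in \cite[Lemma 3.6]{P20} requires a bounded $T$. The consequence drawn there, \cite[Corollary 3.7]{P20}, holds for unbounded $T$ as well by Remark \ref{compare}, with $\MM_z^{-1}$ defined on $\F\oplus\Sob_1$.
\end{remark}

\subsection{Quantum field models.}
The treatment of the Nelson model in \cite[Subsection 3.1]{P20} combines Theorems 3.10 and 3.13 of that paper with Fock space estimates from \cite{LS} and \cite{Sch}. Theorem \ref{main} and Corollary \ref{cutoff} can be used in place of those two theorems, and the density of $\ker(A)$ and $\ran(A)$ is then needed only to show that $\dom(\wH_T)\cap\dom(H)=\{0\}$. The Fock space estimates serve to verify the hypotheses on $A$, $T$ and the cutoffs. They are not part of the abstract theorems, and we do not simplify them.

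\end{document}
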